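\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Xt}{\widetilde X}
\newcommand{\Vt}{\widetilde V}
\newcommand{\om}{\omega}
\newcommand{\omt}{\widetilde\omega}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\IH}{{\rm IH}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\codim}{\operatorname{codim}}
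\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\it Proof.} }
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\bigskip\noindent}

\begin{document}
\title{Frontier Hodge numbers in non-K\"ahler degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr, Laza and Saito proved that the frontier Hodge numbers are constant in a one-parameter degeneration whose central fiber is projective and has rational singularities. They asked whether projective can be replaced by Moishezon. We show that it can. The central fiber may be any space in Fujiki's class $\Cc$, the base may be arbitrary, and the singularities need only be weakly rational. For arbitrary normal singularities the invariance holds in a sharp range, determined by the codimension of the locus where weak rationality fails.

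The proof in the projective case goes through the Hodge symmetry of the nearby fibers. We show that this symmetry is false in the Moishezon case: there is a complete toric fourfold with rational singularities whose smoothing has third Betti number one. Every Hodge symmetry that is not forced by the main theorem or by Serre duality can fail.
\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bigskip\noindent
A Hodge number $h^{p,q}=\dim H^q(\Om^p)$ of a compact complex manifold of dimension $n$ is a {\it frontier} Hodge number if $pq(n-p)(n-q)=0$. These numbers are bimeromorphic invariants. They are therefore attached to any compact normal space through a desingularization, and one can ask when they are constant in a flat family.

For algebraic families with rational singularities, their constancy follows from the base change theorem of Du~Bois and Jarraud \cite{DJ}, from Elkik's theorem \cite{El}, and from Hodge symmetry. Kerr, Laza and Saito \cite[Theorem 1]{KLS} proved it for analytic families over a disk, together with its analogue for intersection cohomology, when the central fiber is {\it projective} and has rational singularities. They use an ample class on the central fiber to prove that the nearby fibers satisfy Hodge symmetry \cite[Proposition 1]{KLS}. They left open the case of a Moishezon central fiber, and also the question whether the total space then has a desingularization with projective central fiber \cite[Remark 2.5\,(i)]{KLS}. We answer the first question positively and the second negatively.

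For a normal complex space $V$ with a desingularization $\rho:\Vt\to V$, let $\om_V$ be the sheaf of holomorphic forms of top degree on $V_\reg$, and set
$$\omt_V:=\rho_*\om_{\Vt}\subset\om_V,\qquad \Si(V):=\Supp\,(\om_V/\omt_V).$$
One says that $V$ is {\it weakly rational} if $\Si(V)$ is empty. Rational means weakly rational and Cohen--Macaulay. The empty set has codimension $\infty$. We call a desingularization {\it projective} if the morphism $\rho$ is. For $0\les k\les n$, the frontier pairs of {\it level} $k$ are
$$(k,0),\quad(0,k),\quad(n,n-k),\quad(n-k,n).$$
We put $h^{p,q}_{\IH}(V):=\dim\Gr_F^p\IH^{p+q}(V)$. Our global hypothesis on a compact normal space $V$ is the following.
\begin{itemize}
\item[(C)] $\Sing V$ is in Fujiki's class $\Cc$, and some projective desingularization of $V$ which is an isomorphism over $V_\reg$ satisfies the $\ddb$-lemma.
\end{itemize}
It holds whenever $V$ is in class $\Cc$, for instance if $V$ is Moishezon or K\"ahler.

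\hd{Theorem 1.} {\it Let $f:X\to S$ be a proper flat morphism of complex analytic spaces, and $0\in S$. Assume that $X_0$ is connected, normal of dimension $n$, and satisfies {\rm(C)}. Set $c:=\codim\Si(X_0)$. Then the following hold for every $s$ in a neighborhood of $0$.

\smallskip\noindent
{\rm(a)} The fiber $X_s$ has a projective desingularization whose Hodge-to-de Rham spectral sequence degenerates at $E_1$, and the Hodge filtration on $\IH^j(X_s)$ is strict.

\smallskip\noindent
{\rm(b)} For any desingularizations $\Xt_0$, $\Xt_s$ and any frontier pair $(p,q)$ of level at most $c-2$,
$$h^{p,q}_{\IH}(X_s)=h^{p,q}(\Xt_s)=h^{p,q}(\Xt_0)=h^{p,q}_{\IH}(X_0).\leqno(1)$$
In particular, $(1)$ holds for all frontier pairs if $X_0$ is weakly rational.

\smallskip\noindent
{\rm(c)} If $X_0$ has rational singularities, then also $h^q(\OO_{X_s})=h^q(\OO_{X_0})=h^{0,q}(\Xt_0)$ for all $q$.}

\medskip
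The theorem of Kerr, Laza and Saito is the case where $S$ is a disk and $X_0$ is projective with rational singularities. The bound $c-2$ is sharp for all $2\les c\les n$, see (2.7).

\hd{Remark 1.} Part (c) is included for comparison with \cite{KLS}. The method of \cite{DJ} gives it whenever the maps $H^q(X_0,\C)\to H^q(X_0,\OO_{X_0})$ are surjective. The difficulty without projectivity lies in the numbers $h^{k,0}$. Their invariance was proved by Bakker, Guenancia and Lehn \cite[\S2]{BGL} for {\it locally trivial} families in class $\Cc$ with rational singularities. Chen \cite{Ch} treats smoothings of isolated ordinary double points, where the whole $\ddb$-lemma persists. For algebraic families, Friedman and Laza \cite{FL} and Ning \cite{Ni} obtain further Hodge numbers under higher Du~Bois hypotheses, and Koll\'ar and Kov\'acs \cite{KK2} obtain the constancy of $h^q(\OO)$ when the morphism is projective and the total space has rational singularities.

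\hd{Remark 2.} A normal space is weakly rational if and only if
$$\codim\Supp R^i\rho_*\OO_{\Vt}\ges i+2\leqno(2)$$
for all $i\ges1$, see \cite[\S1.4]{KS}. This codimension is always at least $i+1$. So $c\ges k+2$ as soon as $X_0$ satisfies (2) for $1\les i\les k$. For example, the frontier numbers of level at most $k$ are invariant if $R^i\rho_*\OO_{\Xt_0}=0$ for $1\les i\les k$.

\hd{Remark 3.} Some global hypothesis is needed even when $X_0$ is smooth, since $h^{1,0}$ drops in small deformations of the Iwasawa manifold \cite{Na}. We do not decide whether the condition on $\Sing V$ in (C) can be omitted. Theorem~1 concerns dimensions, and it makes no assertion of local freeness over a non-reduced base.

\medskip
Theorem~1 is deduced from a finer statement over a disk $\De$ with coordinate $t$. Using $dt$, identify top forms on $X$ with relative $n$-forms. Let $\Si_f$ be the set of points of $X_0$ at which restriction of relative forms does {\it not} induce an isomorphism of $\omt_X/t\,\omt_X$ onto $\omt_{X_0}$.

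\hd{Theorem 2.} {\it In the situation of Theorem~$1$, assume $S=\De$. Then $\Si_f$ is a closed analytic subset of $\Si(X_0)$, and $(1)$ holds near $0$ for all frontier pairs of level at most $\codim\Si_f-2$. If $\Si_f$ is finite, for instance if $X_0$ has isolated singularities, then $(1)$ holds for all frontier pairs if and only if $\Si_f$ is empty.}

\medskip
The proof also extends the restrictions on the limit mixed Hodge structure found in \cite[(7) and (9)]{KLS}. Let $H^j_{\lim}$ be the limit mixed Hodge structure of a semistable model, see (2.1). Set $h^{j,p,q}_{\lim}:=\dim\Gr_F^p\Gr^W_{p+q}H^j_{\lim}$, and let $N$ be the logarithm of the unipotent part of the monodromy.

\hd{Corollary 1.} {\it In Theorem~$2$, assume that $f$ is smooth over $\De^*$ and that $\Si_f$ is empty, as it is when $X_0$ is weakly rational. Then for $j\les n$,
$$h^{j,p,q}_{\lim}=h^{2n-j,n-p,n-q}_{\lim}=0\quad\text{unless}\quad(p,q)\in[1,j-1]^2\cup\{(j,0),(0,j)\},\leqno(3)$$
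and $N^{\max(1,j-1)}$ vanishes on $H^j_{\lim}$ and on $H^{2n-j}_{\lim}$.}

\medskip
When $X_0$ is weakly rational, Theorem~1 gives $h^{p,q}(\Xt_s)=h^{q,p}(\Xt_s)$ on the frontier. This equality is trivial for $p=q$, and it is Serre duality for $p+q=n$. These cases exhaust all pairs if $n\les3$. In higher dimension nothing more is true.

\hd{Theorem 3.} {\it Let $0<p,q<n$ with $p\ne q$ and $p+q\ne n$. There is a proper flat morphism $f:X\to\De$ from a complex manifold, smooth over $\De^*$, such that
\begin{itemize}
\item[(a)] $X_0$ is a complete algebraic variety of dimension $n$ whose singularities are locally isomorphic to $\{xy=zu\}\times\C^{n-3}$, hence rational$;$
\item[(b)] $h^{p,q}(X_t)\ne h^{q,p}(X_t)$ for all $t\in\De^*$.
\end{itemize}
For $n=4$ one can take $X_0$ toric and $b_3(X_t)=1$. In that example the local invariant cycle theorem fails, and no smooth modification of $X$ has projective central fiber.}

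\medskip
So Theorem~1 cannot be reduced to the projective case by blowing up. We prove it by bounding $h^{k,0}(\Xt_t)$ from both sides. The upper bound comes from the extension criterion of Kebekus and Schnell \cite{KS}, applied to limits of forms. The lower bound comes from complex conjugation in Steenbrink's limit mixed Hodge structure, which exists without any polarization.

\hd{Remark 4.} For Theorem~3 we embed a degeneration modeled on Kodaira's degeneration of Hopf surfaces \cite{Kod} into a deformation of a smooth toric fourfold, and blow it up. Cycles of $\C^*$-orbits in complete toric threefolds go back to Jurkiewicz \cite{Ju}. Liu and Rao \cite{LR}, using twistor spaces of Honda \cite{Ho}, found a $\ddb$-manifold containing a surface with $b_1=1$, and used it to show that a blow-up can destroy the $\ddb$-lemma. Here we must also control the limit of the surface.

\medskip
Section~1 contains the results on differential forms, none of which uses (C). Section~2 contains the proofs of the theorems and three further examples.

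\sect{1. Weak rationality and differential forms}
In this section we compare the forms on the fibers of a degeneration with those on a desingularization of the central fiber.

\hd{1.1.~Intersection cohomology.} Let $V$ be a connected normal complex space of dimension $n$, and $\rho:\Vt\to V$ a projective desingularization. The sheaf $\omt_V$ consists of the locally square integrable sections of $\om_V$. The Grauert--Riemenschneider theorem, in its analytic form \cite{Ta}, says that
$$R^i\rho_*\om_{\Vt}=0\quad(i>0).\leqno(1.1.1)$$

Let $(K,F)$ be the filtered de Rham complex of the intersection complex Hodge module of $V$. We shift and index it so that on $V_\reg$ it is $\Om^\bullet$ with the usual Hodge filtration. Set $I^p:=\Gr_F^pK[p]$. For $V$ compact, strictness of $F$ on $\IH^j(V)$ means that
$$E_1^{p,q}=H^q(V,I^p)\Longrightarrow\IH^{p+q}(V)$$
degenerates at $E_1$. We use two consequences of Saito's theory \cite{Sa}, see \cite[\S\S4 and 8]{KS} and \cite[Remark 1 and (2.1)]{KLS}.

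First, by the decomposition theorem, $(K,F)$ is a direct summand of $\R\rho_*(\Om^\bullet_{\Vt},F)$ in the filtered derived category. On graded pieces this gives
$$\R\rho_*\Om^p_{\Vt}\cong I^p\oplus J^p,\leqno(1.1.2)$$
where the $\Hc^jJ^p$ are coherent direct summands of the $R^j\rho_*\Om^p_{\Vt}$ with nowhere dense support.

Second, if $V$ is locally embedded in a manifold $M$ of dimension $m$, then
$$I^p\cong\R\Hc om_{\OO_M}(I^{n-p},\om_M[m-n]),\qquad\Hc^jI^p=0\quad(j>n-p).\leqno(1.1.3)$$

Since $\rho_*\Om^p_{\Vt}$ is torsion-free, we have $\Hc^jJ^p=0$ for $j\les0$, and $\Hc^0I^p=\rho_*\Om^p_{\Vt}$.

\hd{Lemma 1.1.} {\it Assume that $V$ is compact and that the Hodge-to-de Rham spectral sequence of $\Vt$ degenerates at $E_1$. Then $F$ is strict on $\IH^j(V)$, and $h^{p,q}_{\IH}(V)=h^{p,q}(\Vt)$ for all frontier pairs.}

\pf A direct summand of a degenerate spectral sequence degenerates. It remains to show that $H^q(V,J^p)=0$ on the frontier. This is clear for $q=0$, and $J^n=0$ by (1.1.1).

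So $I^n\cong\R\rho_*\om_{\Vt}$. By (1.1.3) and duality for $\rho$, we get $I^0\cong\R\rho_*\OO_{\Vt}\cong I^0\oplus J^0$ locally. Counting minimal generators of the stalks of the cohomology sheaves gives $J^0=0$.

Finally, for $j\ges1$ the support of $R^j\rho_*\Om^p_{\Vt}$ lies in the locus where the fibers of $\rho$ have dimension at least $j$. This locus has dimension at most $n-1-j$. Hence $H^{n-j}(V,\Hc^jJ^p)=0$ for all $j$, and $H^n(V,J^p)=0$.\qed

\hd{1.2.~Extension of forms.} We keep the notation of (1.1).

\hd{Theorem 1.2} (\cite[Theorem 1.1]{KS}). {\it A holomorphic $k$-form $\alpha$ on $V_\reg$ extends holomorphically to $\Vt$ if and only if $\alpha\wedge\beta$ and $d\alpha\wedge\gamma$ are sections of $\omt_V$ for all local K\"ahler differentials $\beta$, $\gamma$ on $V$ of degrees $n-k$ and $n-k-1$.}

\medskip
The next lemma is a relative form of Flenner's theorem \cite{Fl}. For algebraic varieties it is essentially \cite[Theorem 1.3 and Remark 1.4]{Pa}, and the method is that of \cite{KS}.

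\hd{Lemma 1.2.} {\it Let $B\subset V$ be a closed analytic subset of codimension at least $k+2$. Every section of $\rho_*\Om^k_{\Vt}$ over $V\setminus B$ extends to a section over $V$.}

\pf Locally, (1.1.3) gives
$$\R\Gamma_BI^k\cong\R\Hc om_{\OO_M}\bigl(I^{n-k},\R\Gamma_B\,\om_M[m-n]\bigr).$$
The first argument lies in degrees $\les k$. The second lies in degrees $\ges k+2$, because the local cohomology of $\om_M$ along $B$ vanishes below the codimension of $B$ in $M$, see \cite[Ch.~II]{BS}. So $\R\Gamma_BI^k$ lies in degrees $\ges2$, and $H^0(V,I^k)\to H^0(V\setminus B,I^k)$ is bijective. These are the two spaces of sections in question.\qed

\hd{1.3.~The defect of a degeneration.} For the rest of this section, $f:X\to\De$ is proper and flat, and $X_0$ is connected and normal of dimension $n$. We shrink $\De$ freely. Then all fibers are connected and normal, and $X$ is normal.

Let $j:U\hookrightarrow X$ be the smooth locus of $f$. Its complement has codimension at least two, and $U\cap X_0=(X_0)_\reg$. So $\Om^{[k]}_{X/\De}:=j_*\Om^k_{U/\De}$ is the double dual of $\Om^k_{X/\De}$, and is coherent. Let $r$ denote restriction of relative forms to $(X_0)_\reg$. Its kernel on $\Om^{[k]}_{X/\De}$ is $t\,\Om^{[k]}_{X/\De}$. We identify $\Om^{[n]}_{X/\De}$ with $\om_X$ by $\eta\mapsto\eta\wedge dt$.

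Choose a projective desingularization $\pi:\X\to X$ which is an isomorphism over $U$ and for which the strict transform $Y_0$ of $X_0$ is smooth. For $t\ne0$ the fiber $\X_t$ is a desingularization of $X_t$. Write the divisor of $t$ on $\X$ as $Y=Y_0+E$, and set
$$\A_X:=\pi_*\om_\X(-E)\subset\omt_X,\qquad\E:=\omt_X/\A_X.$$
Multiplying the residue sequence of $Y_0$ by $t$ gives
$$0\to t\,\om_\X\to\om_\X(-E)\to\om_{Y_0}\to0.$$
Apply (1.1.1) to $\X$ and to $Y_0$. We find that $R^i\pi_*\om_\X(-E)=0$ for $i>0$, and that
$$0\to t\,\omt_X\to\A_X\xrightarrow{\ r\ }\omt_{X_0}\to0\leqno(1.3.1)$$
is exact. The vanishing implies
$$\R\pi_*(\om_\X|_E)=\E.\leqno(1.3.2)$$

\hd{Proposition 1.3.} {\it {\rm(i)} We have $\Si_f=\Supp\E\subset\Si(X_0)$.

\smallskip\noindent
{\rm(ii)} If $f':X'\to\De$ is the base change of $f$ by $t=v^m$, then $\Si_{f'}\subset\Si_f$.

\smallskip\noindent
{\rm(iii)} For $t\ne0$ we have $\chi(\om_{\X_t})=\chi(\om_{Y_0})+\chi(X_0,\E)$.}

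\pf (i) By (1.3.1), the subsheaf $\A_X/t\,\omt_X$ of $\omt_X/t\,\omt_X$ is mapped isomorphically onto $\omt_{X_0}$. This gives the equality. Let $x\in X_0\setminus\Si(X_0)$. Then $r(\A_{X,x})=\om_{X_0,x}$, so $\om_{X,x}=\A_{X,x}+t\,\om_{X,x}$. By Nakayama's lemma $\A_{X,x}=\om_{X,x}$, and hence $\E_x=0$.

(ii) Let $x\in X_0=X'_0$. In terms of relative forms, $\om_{X',x}=\bigoplus_{i=0}^{m-1}v^i\om_{X,x}$. This is the eigenspace decomposition for the Galois group, which preserves $\omt_{X',x}$. If $v^i\eta\wedge dv$ is square integrable near $x$ on $X'$, then $|t|^{(i+1)/m-1}\eta\wedge dt$ is square integrable near $x$ on $X$. The exponent is at most $0$, so $\eta\in\omt_{X,x}$. Therefore
$$\A_{X',x}\subset\omt_{X',x}\subset G:=\textstyle\bigoplus_{i=0}^{m-1}v^i\,\omt_{X,x}.$$
If $x\notin\Si_f$, restriction identifies $G/vG=\omt_{X,x}/t\,\omt_{X,x}$ with $\omt_{X_0,x}$. By (1.3.1) for $f'$, the submodule $\A_{X',x}$ surjects onto this quotient. Nakayama's lemma gives $\A_{X',x}=G$, so $x\notin\Si_{f'}$.

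(iii) By flatness $\chi(\om_{\X_t})=\chi(\om_\X|_Y)$. Now use (1.3.2) and the exact sequence $0\to\om_{Y_0}\to\om_\X|_Y\to\om_\X|_E\to0$.\qed

\hd{Remark 1.3.} The argument for (i) is Elkik's \cite{El}. It was applied to weakly rational singularities by Andreatta and Silva \cite{AS}. Compare also \cite[Proposition 1.2 and Theorem 2]{KLS}, and \cite[Proposition 2.8]{KLS} for the use of Euler characteristics.

\hd{1.4.~Comparison with the central fiber.} Let $c_f$ be the codimension of $\Si_f$ in $X_0$.

\hd{Proposition 1.4.} {\it Let $0\les k\les\min(n,c_f-2)$.

\smallskip\noindent
{\rm(i)} The restriction $H^k(Y,\OO_Y)\to H^k(Y_0,\OO_{Y_0})$ is bijective.

\smallskip\noindent
{\rm(ii)} For small $t\ne0$ we have $h^{k,0}(\X_t)\les h^{k,0}(Y_0)$.}

\pf (i) The kernel of $\OO_Y\to\OO_{Y_0}$ is $\OO_E(-Y_0)$. Since $Y$ is a principal divisor, $\om_E(Y_0)\cong\om_\X|_E$. By Serre duality on the compact divisor $E$ and by (1.3.2), the group $H^i(E,\OO_E(-Y_0))$ is dual to $H^{n-i}(X_0,\E)$. The latter vanishes for $i<c_f$, in particular for $i=k$ and $i=k+1$.

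(ii) Let $\F\subset\Om^{[k]}_{X/\De}$ be the subsheaf of forms which, over $\De^*$, extend to holomorphic relative forms on $\X$. It contains the image $\F_0$ of $\pi_*\Om^k_{\X/\De}$, and $\F/\F_0$ consists of the sections of $\Om^{[k]}_{X/\De}/\F_0$ supported in $X_0$. So $\F$ is coherent. If $t\alpha\in\F$ then $\alpha\in\F$, so $r$ is injective on $\F/t\F$.

We claim that $r(\F)\subset\pi_*\Om^k_{Y_0}$. By Lemma~1.2 it suffices to check this on $X_0\setminus\Si_f$. At a point $x$ of this set, $\omt_X/t\,\omt_X\to\om_X/t\,\om_X$ is injective. This means that $(\om_X/\omt_X)_x$ has no $t$-torsion.

Let $\alpha\in\F_x$, and let $\beta$, $\gamma$ be germs of K\"ahler differentials on $X$ of degrees $n-k$ and $n-k-1$. The sections $\alpha\wedge\beta$ and $d_{X/\De}\alpha\wedge\gamma$ of $\om_X$ lie in $\omt_X$ outside $X_0$. Their classes in $(\om_X/\omt_X)_x$ are thus killed by a power of $t$, and so they are zero. Since $r(\omt_{X,x})=\omt_{X_0,x}$, we obtain
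$$r(\alpha)\wedge r(\beta)\in\omt_{X_0,x},\qquad d\,r(\alpha)\wedge r(\gamma)\in\omt_{X_0,x}.$$
Every germ of a K\"ahler differential on $X_0$ lifts to $X$. The claim now follows from Theorem~1.2.

The sheaf $f_*\F$ is coherent and torsion-free, hence locally free. Its rank is $h^{k,0}(\X_t)$ for small $t\ne0$. Its fiber at $0$ injects into $H^0(X_0,\F/t\F)$, which injects into $H^0(Y_0,\Om^k_{Y_0})$ by the claim.\qed

\sect{2. Proof of the main theorems}
We prove Theorem~2 and Corollary~1 first, then pass to an arbitrary base, and then construct the examples.

\hd{2.1.~Semistable models.} Class $\Cc$ contains the closed subspaces of its members, and every compact reduced space with a projective morphism to one of its members \cite{Fu}. Manifolds in class $\Cc$ satisfy the $\ddb$-lemma. The $\ddb$-lemma descends along modifications of compact manifolds \cite[Theorem 5.22]{DGMS}. It passes to a blow-up if the center also satisfies it \cite{RYY}, \cite{Ste}.

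\hd{Lemma 2.1.} {\it If $V$ satisfies {\rm(C)}, then every projective desingularization of $V$ which is an isomorphism over $V_\reg$ satisfies the $\ddb$-lemma.}

\pf Let $V_1$ be the desingularization given by (C), and $V_2$ another one. By Hironaka's elimination of indeterminacy \cite{Hi}, $V_2$ is dominated by a manifold $V_3$ obtained from $V_1$ by successive blow-ups of smooth centers lying over $\Sing V$. These centers are projective over $\Sing V$, hence in class $\Cc$. So $V_3$ satisfies the $\ddb$-lemma, and therefore $V_2$ does.\qed

\medskip
Let $f:X\to\De$ be as in Theorem~2. Let $W\to X$ be a projective modification which is an isomorphism over $U$, with $W$ smooth over $\De^*$. Resolve the pair $(W,W_0)$ and apply semistable reduction \cite{KKMS}. After a base change $t=v^m$, this gives a desingularization $\pi:\X\to X$ as in (1.3) for which $Y$ is a reduced divisor with simple normal crossings. The process does not alter the locus where $W\to\De$ is smooth. So $\pi$ is an isomorphism over $U$, and the fibers of $\X$ over $\De^*$ are those of $W$.

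Every intersection of components of $Y$ satisfies the $\ddb$-lemma. For $Y_0$ this is Lemma~2.1. All the others lie in $E$, so they are projective over $\Sing X_0$ and belong to class $\Cc$.

Under this hypothesis Steenbrink's construction applies, see \cite{St}, \cite[\S11.2]{PS}, and \cite[\S2.2]{Ch} for the formulation with $\ddb$-manifolds. It gives the following.
\begin{itemize}
\item[(S1)] The Hodge-to-de Rham spectral sequence of $\X_t$ degenerates at $E_1$ for small $t\ne0$.
\item[(S2)] The nearby cohomology $H^j_{\lim}$ has a mixed Hodge structure on which $N$ has type $(-1,-1)$, and
$$\Gr_F^pH^{p+q}_{\lim}=H^q\bigl(Y,\Om^p_{\X/\De}(\log Y)\otimes\OO_Y\bigr)$$
has dimension $h^{p,q}(\X_t)$ for small $t\ne0$.
\item[(S3)] The specialization $H^j(Y)\to H^j_{\lim}$ is a morphism of mixed Hodge structures. On $\Gr_F^0$ it is the identity of $H^j(Y,\OO_Y)$.
\item[(S4)] The weight spectral sequence degenerates at $E_2$. Its $E_1$-complex is self-dual by Poincar\'e duality on the strata, so $h^{j,p,q}_{\lim}=h^{2n-j,n-p,n-q}_{\lim}$.
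\end{itemize}
The weight filtration need not be the monodromy filtration, and we never use that property.

\hd{2.2.~Proof of Theorem 2.} For use in (2.4), we allow any $W$ as in (2.1).

\hd{Proposition 2.2.} {\it For small $t\ne0$, the Hodge-to-de Rham spectral sequence of $W_t$ degenerates at $E_1$, and $h^{p,q}(W_t)=h^{p,q}(\Xt_0)$ for all frontier pairs of level at most $c_f-2$.}

\pf A base change does not decrease $c_f$, by Proposition~1.3\,(ii). So we may replace $W$ by the semistable model $\X$. The first assertion is then (S1).

Let $0\les k\les\min(n,c_f-2)$. Since $Y_0$ satisfies the $\ddb$-lemma, we can set
$$a:=h^{0,k}(Y_0)=h^{k,0}(Y_0).$$
By (S3) and Proposition~1.4\,(i), the two morphisms of mixed Hodge structures
$$H^k_{\lim}\longleftarrow H^k(Y)\longrightarrow H^k(Y_0)$$
are bijective on $\Gr^0_F$. They respect Deligne's bigrading, so they are bijective on each summand of type $(0,q)$. As $H^k(Y_0)$ is pure of weight $k$, we get
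$$h^{k,0,k}_{\lim}=a,\qquad h^{k,0,q}_{\lim}=0\quad(q\ne k).\leqno(2.2.1)$$
By (S2) this gives $h^{0,k}(\X_t)=a$.

Complex conjugation gives $h^{k,k,0}_{\lim}=a$. Together with (S2) and Proposition~1.4\,(ii), this yields
$$a=h^{k,k,0}_{\lim}\les\sum_qh^{k,k,q}_{\lim}=h^{k,0}(\X_t)\les h^{k,0}(Y_0)=a.$$
Hence $h^{k,0}(\X_t)=a$, and
$$h^{k,k,q}_{\lim}=0\quad(q\ne0).\leqno(2.2.2)$$
The other two pairs of level $k$ follow by Serre duality on $\X_t$ and on $Y_0$.\qed

\medskip
The first assertion of Theorem~2 follows from Propositions~1.3\,(i) and 2.2, with Lemma~1.1 applied to $X_t$ and to $X_0$. Suppose now that $\Si_f$ is finite and that (1) holds for all frontier pairs. Then $\chi(\om_{\X_t})=\chi(\om_{Y_0})$. By Proposition~1.3\,(iii), the finite length sheaf $\E$ is zero, so $\Si_f$ is empty. The converse is contained in the first assertion.\qed

\hd{2.3.~Proof of Corollary 1.} Take $W=X$, and let $j\les n$. By (S2) and conjugation, $h^{j,p,q}_{\lim}$ vanishes outside $[0,j]^2$. By (2.2.1), (2.2.2) and conjugation, it vanishes on the boundary of this square except possibly at $(j,0)$ and $(0,j)$. With (S4) this proves (3).

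The operator $N$ has type $(-1,-1)$. Each line $p-q={\rm const}$ meets the set in (3) in at most $\max(1,j-1)$ points. This gives the bound for $N$.\qed

\hd{2.4.~Proof of Theorem 1.} After shrinking $S$, all fibers are connected and normal of dimension $n$, by flatness and the semicontinuity of $h^0(\OO_{X_s})$. Call $s$ {\it good} if (a), (b) and (c) hold for $s$. The point $0$ is good by (C) and Lemma~1.1.

We show that, for every reduced analytic germ $(T,0)\subset(S,0)$, all points of $T$ near $0$ are good. We use induction on $\dim T$, and may assume that $T$ is irreducible of positive dimension.

Shrink $T$, and take a desingularization $\sigma:T'\to T$. Let $f':X'\to T'$ be the base change of $f$, with smooth locus $U'$. The space $X'$ is normal. Take a projective desingularization $\pi':\X'\to X'$ which is an isomorphism over $U'$, and put $g:=f'\circ\pi'$. Let $B\subset T'$ be the union of the following nowhere dense closed analytic subsets:
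\begin{itemize}
\item the critical values of $g$;
\item the points over which $\X'\setminus\pi'^{-1}(U')$ has a fiber of dimension at least $n$;
\item the points where some $R^qg_*\Om^p_{\X'/T'}$ or $R^qf'_*\OO_{X'}$ is not locally free.
\end{itemize}
For $\tau\notin B$, the fiber $\X'_\tau$ is a projective desingularization of $X_{\sigma(\tau)}$. Its Hodge and Betti numbers, and the numbers $h^q(\OO_{X_{\sigma(\tau)}})$, are locally constant on $T'\setminus B$.

Let $D\subset T'$ be a small ball centered at a point $\tau_0\in\sigma^{-1}(0)$. Then $D\setminus B$ is connected, so all these numbers are constant on it. Choose a disk $\De\to D$ sending $0$ to $\tau_0$ and $\De^*$ into $D\setminus B$. The pull-back of $f'$ to $\De$ is flat with central fiber $X_0$. The closure $W$ of $\X'\times_{T'}\De^*$ in $\X'\times_{T'}\De$ is a modification of this pull-back of the kind considered in (2.1).

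We apply Proposition~2.2 to $W$. By Proposition~1.3\,(i), it covers all levels up to $c-2$. Degeneration at $E_1$ depends only on the Hodge and Betti numbers. Hence, for every $\tau\in D\setminus B$, the spectral sequence of $\X'_\tau$ degenerates and its frontier numbers of level at most $c-2$ are those of $\Xt_0$. With Lemma~1.1, this proves (a) and (b) for $\sigma(\tau)$.

If $X_0$ has rational singularities, so do the nearby fibers over $\De$, by Elkik's theorem in the analytic form \cite[Proposition 1.2 and (2.5)]{KLS}. For these fibers $h^q(\OO)$ equals $h^{0,q}$ of a desingularization. This proves (c) along $\De^*$, hence on $D\setminus B$.

Since $\sigma$ is proper, the balls $D$ cover the preimage of a neighborhood of $0$. So all points of $T\setminus\sigma(B)$ near $0$ are good. The set $\sigma(B)$ is analytic of smaller dimension than $T$, and the inductive hypothesis applies to it.\qed

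\hd{2.5.~A toric threefold with a cycle of orbits.} Let $v_i\in\Z^2$ $(i\in\Z/6)$ be the vertices of the hexagon given by $v_0=(1,0)$, $v_1=(0,1)$ and $v_{i-1}+v_{i+1}=v_i$. In $\Z^3$ put
$$a_i:=(v_i,1),\qquad b_i:=(v_i,-1),\qquad\la:=(0,0,1).$$
Consider the twelve {\it polar} cones $\langle\la,a_i,a_{i+1}\rangle$ and $\langle-\la,b_i,b_{i+1}\rangle$, and the twelve {\it equatorial} cones
$$\langle a_i,b_{i+1},b_{i+2}\rangle,\qquad\langle a_i,a_{i+1},b_{i+2}\rangle.$$
Abstractly they triangulate a sphere, namely a hexagonal antiprism with two caps. The relations across the six kinds of walls are
$$\begin{aligned}
a_{i-1}+a_{i+1}&=a_i+\la,&\qquad b_{i-1}+b_{i+1}&=b_i+(-\la),\\
\la+b_{i+2}&=a_{i+1}-a_i,&(-\la)+a_i&=b_{i+1}-b_{i+2},\\
a_{i+1}+b_{i+1}&=2a_i+2b_{i+2},&a_{i-1}+b_{i+2}&=0\cdot a_i+0\cdot b_{i+1}.
\end{aligned}$$
In each relation, the vectors on the right span the wall, and those on the left are the remaining generators of the two adjacent cones. So adjacent cones lie on opposite sides of their common wall, and all cones are unimodular because the polar ones are. The radial map from the triangulated sphere to $S^2$ is therefore a branched covering. We also have
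$$\la=a_i-b_{i+1}+b_{i+2}=-a_i+a_{i+1}-b_{i+2}.\leqno(2.5.1)$$
Thus $\la$ lies only in the six cones having it as a generator, and these cover a neighborhood of $\la$ once. The covering has degree one, and the cones define a smooth complete toric threefold $P$.

Let $\C^*$ act on $P$ through the one-parameter subgroup $\la$. Let $C\subset P$ be the union of the invariant curves of the walls $\langle a_i,b_{i+1}\rangle$ and $\langle a_i,b_{i+2}\rangle$. It is a cycle of twelve smooth rational curves. The polar charts are disjoint from $C$, and their coordinates have weights $(\pm1,0,0)$. By (2.5.1), the coordinates $x,y,z$ of each equatorial chart can be ordered so that
$$C=\{z=xy=0\},\qquad\text{with weights }(1,-1,\pm1).\leqno(2.5.2)$$
Let $\Theta\subset T_P$ be the sheaf of algebraic vector fields preserving the ideal of $C$.

\hd{Lemma 2.5.} {\it The $\C^*$-invariant part of $H^2(P,\Theta)$ is zero.}

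\pf The sheaf $\Theta$ contains the sheaf of vector fields logarithmic along the toric boundary, which is isomorphic to $\OO_P^3$. In a chart with coordinates $x_1,x_2,x_3$, the quotient is torus invariant. So it is spanned by fields $\mu\,\partial/\partial x_i$, where $\mu$ is a monomial not involving $x_i$. Such a field is tangent to $C$ if and only if $\mu$ vanishes on the components of $C$ contained in $\{x_i=0\}$. We get an equivariant exact sequence
$$0\to\OO_P^3\to\Theta\to\textstyle\bigoplus_DN_{D/P}(-C_D)\to0.$$
Here $D$ runs over the invariant prime divisors, and $C_D$ is the sum of the components of $C$ contained in $D$.

We have $H^2(P,\OO_P)=0$. By Serre duality, $H^2(D,N_{D/P}(-C_D))$ is equivariantly dual to $H^0(D,\om_P|_D(C_D))$. Every $D$ meets a polar chart, and restriction of sections to this chart is injective. There a section is a polynomial multiple of $dx_1\wedge dx_2\wedge dx_3$. Since the coordinates have weights $(\pm1,0,0)$, no nonzero section is invariant.\qed

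\hd{Proposition 2.5.} {\it Set $A_m:=\C[t]/(t^{m+1})$, with the trivial $\C^*$-action. There is a compatible system of flat $\C^*$-equivariant deformations $(P_m,C_m)$ of $(P,C)$ over the rings $A_m$, such that $C_m$ is given on each equatorial chart by $z=xy-t=0$.}

\pf On each chart take the trivial deformation of the chart. In the equatorial case take the stated subscheme, which is invariant by (2.5.2). Suppose that these local models have been glued equivariantly over $A_{m-1}$.

The intersection of two distinct charts is affine and contains no node of $C$. A deformation of a smooth affine variety together with a smooth closed subvariety is trivial, and its infinitesimal automorphisms lift. So each gluing isomorphism lifts to $A_m$, and its lifts form a torsor under the sections of $\Theta$. Since $\C^*$ is linearly reductive, we can choose equivariant lifts.

Their failure to satisfy the cocycle condition is an invariant \v Cech $2$-cocycle with values in $\Theta$. By Lemma~2.5 it is the coboundary of an invariant cochain. Correcting the lifts by this cochain gives $(P_m,C_m)$.\qed

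\hd{2.6.~Proof of Theorem 3.} We first treat $n=4$. Twist $(P,C)$ by the principal $\C^*$-bundle $Q:=\C^2\setminus\{0\}\to\PP^1$, and set
$$M_0:=Q\times^{\C^*}P,\qquad Z_0:=Q\times^{\C^*}C.$$
Then $M_0$ is a smooth complete toric fourfold, and $Z_0$ is a cycle of twelve invariant surfaces $S_i$ $(i\in\Z/12)$. The group acts with weight $\pm1$ on each component of $C$. So each $S_i$ is the Hirzebruch surface ${\mathbb F}_1$, and the two double curves $\Gamma_i,\Gamma_{i+1}\subset S_i$ are disjoint sections, one of self-intersection $1$ and the other of self-intersection $-1$.

\medskip\noindent{\it The family.} Twisting the pairs of Proposition~2.5 gives a formal deformation of $(M_0,Z_0)$. It is induced by a formal arc in the relative Douady space \cite{Po} of the Kuranishi family of $M_0$. By Artin's approximation theorem \cite{Ar}, there is a holomorphic arc congruent to it modulo $t^2$. We obtain a smooth proper family $M\to\De$ and a closed subspace $Z\subset M$, flat over $\De$, with central fiber $(M_0,Z_0)$.

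Near a point of a double curve there are coordinates $x,y,z,w,t$ on $M$ such that the ideal of $Z$ has generators
$$g_1\equiv z,\qquad g_2\equiv xy-t\pmod{t^2}.\leqno(2.6.1)$$
At the other points of $Z_0$ the morphism $Z\to\De$ is smooth. After shrinking $\De$, the space $Z$ is therefore a manifold, and $Z\to\De$ is a semistable degeneration of connected surfaces.

Let $X$ be the blow-up of $M$ along $Z$. It is a manifold, and for $t\ne0$ the fiber $X_t$ is the blow-up of $M_t$ along the smooth surface $Z_t$. Over the chart (2.6.1), $X$ is defined in $M\times\PP^1$ by $u_0g_1=u_1g_2$. So $X_0$ is defined there by $u_0z=u_1xy$. Thus $X_0$ is the blow-up of $M_0$ along $Z_0$. It is a complete toric variety, and its singularities have the form $\{xy=zu\}\times\C$.

\medskip\noindent{\it The surface $Z_t$.} The classes of $\Gamma_i$ and $\Gamma_{i+1}$ are linearly independent in $H^2(S_i)$. Hence the Gysin map
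$$\textstyle\bigoplus_iH^0(\Gamma_i)\to\bigoplus_iH^2(S_i),\qquad(m_i)\mapsto\bigl(m_i[\Gamma_i]-m_{i+1}[\Gamma_{i+1}]\bigr)\leqno(2.6.2)$$
is injective. By the weight spectral sequence of $Z\to\De$, its kernel is $\Gr^W_2H^1_{\lim}$. Also $\Gr^W_1H^1_{\lim}=0$, since $H^1(S_i)=0$. Finally $\Gr^W_0H^1_{\lim}$ is the first cohomology of the dual graph, which is a circle. So $b_1(Z_t)=1$.

By \cite[Ch.~IV, \S2]{BHPV} and Serre duality, $Z_t$ has
$$h^{0,1}=h^{2,1}=1,\qquad h^{1,0}=h^{1,2}=0,\qquad h^{2,0}=h^{0,2}.$$

\medskip\noindent{\it Hodge numbers of $X_t$.} Write $h_V(x,y):=\sum h^{p,q}(V)x^py^q$. Since $M_0$ is toric, $h^{p,q}(M_0)=0$ for $p\ne q$. By semicontinuity the same holds for $M_t$. The blow-up formula for Dolbeault cohomology \cite{RYY}, \cite{Ste} gives $h_{X_t}=h_{M_t}+xy\,h_{Z_t}$. Therefore
$$h_{X_t}(x,y)-h_{X_t}(y,x)=(xy^2-x^2y^3)-(x^2y-x^3y^2).\leqno(2.6.3)$$
Similarly $b_3(X_t)=b_3(M_0)+b_1(Z_t)=1$.

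\medskip\noindent{\it Invariant cycles.} By Mayer--Vietoris, $H^3(Z_0)$ is the cokernel of the transpose of (2.6.2), so it vanishes. For small $\De$ we get $H^5(X)\cong H^5(M_0)\oplus H^3(Z_0)=0$. On the other hand, $H^5(X_t)\cong H^3(Z_t)$ is one-dimensional. Its monodromy is unipotent, hence trivial. So the local invariant cycle theorem fails for $X$.

If $\mu:\X\to X$ is a smooth modification, then $\Q_X$ is a direct summand of $\R\mu_*\Q_\X$, so the theorem fails for $\X$ too. It holds for a smooth total space with projective central fiber, see \cite[Remark 2.5\,(ii)]{KLS}, where this obstruction is pointed out. Hence the central fiber of $\X$ is not projective.

\medskip\noindent{\it General $(n,p,q)$.} By Serre duality and by exchanging $p$ and $q$, we may assume $p<q$ and $p+q<n$. Set $k:=q-p-1$ and $l:=n-4-k$. Then $0\les2(p-1)\les l$.

Let $V$ be the product of $(\PP^1)^l$ with an abelian variety of dimension $k$. We have $h^{a,b}(V)=0$ for $b-a>k$, and $h^{a,a+k}(V)=\binom la$. The family $X\times V\to\De$ satisfies (a). Multiplying (2.6.3) by $h_V$ gives
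$$h^{p,q}(X_t\times V)-h^{q,p}(X_t\times V)=\binom l{p-1}-\binom l{p-2}>0.$$
This proves (b), and with it Theorem~3.\qed

\hd{2.7.~Examples on the local hypotheses.} (i) {\it The bound $c-2$ is sharp.} Let $2\les c\les n$, and let $G(x_0,\dots,x_c)$ define a smooth hypersurface $H\subset\PP^c$ of degree $c+1$. Set
$$X_t:=\{G+t\,x_{c+1}^{c+1}=0\}\times\PP^{n-c}\subset\PP^{c+1}\times\PP^{n-c}.$$
Then $X_0$ is normal, and $\Si(X_0)$ is the product of the vertex of the cone over $H$ with $\PP^{n-c}$. It has codimension $c$. For $t\ne0$ the fiber $X_t$ is a Fano manifold, so $h^{c-1,0}(X_t)=0$. But $h^{c-1,0}(\Xt_0)=h^{c-1,0}(H)=1$.

\medskip
(ii) {\it Weakly rational limits need not be rational.} Let $L_1$ be a very ample line bundle on a $K3$ surface $S_1$. Put $V:=S_1\times\PP^2$ and $L:=L_1\boxtimes\OO(1)$. A general $H\in|L|$ is a $\PP^1$-bundle over $S_1$. Since $H^1(V,L^j)=0$ for all $j\in\Z$, the hyperplane sections of the cone over $V$ degenerate $V$ to the normal projective cone $X_0$ over $H$. For $i>0$ the sheaf $R^i\rho_*\OO_{\Xt_0}$ is supported at the vertex, with stalk $\bigoplus_{j\ges0}H^i(H,L^j)$. This is nonzero for $i=2$ and zero for $i=3$. By (2), the fourfold $X_0$ is weakly rational, but it is not rational.

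\medskip
(iii) {\it The converse in Theorem~$2$ needs finiteness.} Let $G_0,G_1$ be general cubic forms in $x_0,x_1,x_2$, and set
$$X_0:=\{s_0G_0+s_1G_1=0\}\subset\PP^1\times\PP^3.$$
Blowing up the line $\PP^1\times\{[0:0:0:1]\}$ gives a $\PP^1$-bundle over a smooth rational elliptic surface. The exceptional divisor is smooth and has discrepancy $-1$. So $X_0$ is log canonical, hence Du~Bois \cite{KK1}, and its singularities are not rational.

Put $X_0$ in a general pencil of divisors of bidegree $(1,3)$. The total space is smooth at a general point of the line, so $\Si_f$ is that line. The nearby fibers are smooth. They and $X_0$ are rational varieties, so (1) holds for all frontier pairs. This also answers the question in \cite[Remark 2.8\,(ii)]{KLS}: invariance of the frontier Hodge numbers does not force a Du~Bois central fiber to have rational singularities.

\end{document}
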